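\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\R}{\mathcal{R}}
\begin{document}
\baselineskip=18pt
\begin{center}
{\large Black hole entropy by the brick wall method: renormalization in four and five dimensions and its failure in higher dimensions}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{4ex}
\begin{abstract}
We obtain all divergences of the brick wall entropy of a scalar field from its exact spectrum, for any static nondegenerate horizon in $D\geq4$ dimensions. With the wall at fixed proper distance, they can be absorbed in the couplings of a local gravitational action if and only if $D\leq5$. If the wall may be displaced by curvature dependent amounts, they can be absorbed if and only if $D$ is odd or $D=4$. The black holes with four and three $U(1)$ charges are worked out explicitly, and the $A^{2/3}$ divergence reported for the latter is shown to be absent.
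\end{abstract}
\vspace{3ex}
\noindent PACS number(s): 04.70.Dy; 04.50.Gh; 04.62.+v.
\vspace{4ex}

The work of Bekenstein \cite{bek} and Hawking \cite{haw} assigns to a black hole the entropy $A/4G_N$, with $A$ the horizon area. Looking for its statistical origin, 't Hooft \cite{hooft} studied a thermal field that vanishes on a wall at proper distance $\delta$ from the horizon. Its entropy is proportional to $A$ and diverges as $\delta\to0$. Susskind and Uglum \cite{su} proposed that this divergence renormalizes $G_N$. Subleading divergences should then renormalize higher curvature couplings, which enter through the Wald entropy \cite{wald}.

With a covariant regulator and the conical method the proposal is well established \cite{fs,cl}. For mode counting it has been checked in four dimensions in the WKB approximation, with Pauli--Villars fields \cite{dlm} and with the wall itself as the cutoff \cite{win}. Higher dimensions have been less clear. Kim, Kim, Soh and Yee \cite{kksy} reported a mismatch for Reissner--Nordstr\"om black holes. Abdalla and Correa-Borbonet \cite{ac} found, for the five dimensional black hole with three $U(1)$ charges, a term $A^{2/3}/\delta^2$ that they could not absorb. They concluded that either the area law or the brick wall method fails there.

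The WKB approximation cannot settle this question, because its corrections contribute already to the leading divergence \cite{sss,bdy}. Numerical studies of the exact spectrum indeed give a much smaller area term \cite{loy,gkp}.

Our aim is to decide the question in every dimension, without that approximation and without spherical symmetry. We say that the divergences of the entropy $S(\delta)$ \emph{can be absorbed} if there is a Lagrangian $\mathcal L=\sum_i g_i(\delta)\mathcal O_i$ whose Wald entropy $S_W$ makes $S+S_W$ bounded as $\delta\to0$ on every static background. The $\mathcal O_i$ are finitely many complete contractions of the Riemann tensor and its covariant derivatives. The $g_i$ are arbitrary, but may not depend on the background, and no field equations are imposed. We shall prove that for 't Hooft's wall this is possible in $D=4,5$ and impossible in every $D\geq6$.

We begin with the general setting. Put $d=D-2$ and $p=d/2$. Near a static nondegenerate horizon with closed cross section $\Sigma$ the metric is
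\begin{equation}
ds^2=-N^2dt^2+d\rho^2+\gamma_{ij}\,dy^idy^j ,
\end{equation}
where $N/\rho$ and $\gamma$ are smooth in $(\rho^2,y)$. We normalize $t$ to unit surface gravity, so that $\beta_H=2\pi$, and write
\begin{equation}
N=\rho\,(1-K\rho^2/6+\dots),\qquad \gamma=\gamma_0+\rho^2\gamma_1+\dots,\qquad P=-\operatorname{tr}\gamma_0^{-1}\gamma_1 .
\end{equation}
On $\Sigma$, with $a,b$ contracted over the normal plane,
\begin{equation}
R=R_\Sigma+2K+4P,\qquad R^a{}_a=2K+2P,\qquad R^{ab}{}_{ab}=2K .
\end{equation}
A minimally coupled scalar of mass $m\geq0$ is required to vanish at $\rho=L$ and on the wall
\begin{equation}
\rho=\delta\,e^{\varphi(y,\eta)},\qquad \eta=\delta^2,\qquad \varphi(y,0)=0, \label{wall}
\end{equation}
with $\varphi$ smooth. 't Hooft's wall is $\varphi=0$, and we call the others displaced. For the moment $L$ is small, though independent of $\delta$. If $H$ is the operator whose eigenvalues are the squared frequencies $E=\omega^2$, the entropy at the Hawking temperature is
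\begin{equation}
S=\Tr\sigma(H),\qquad \sigma(\omega^2)=\frac{2\pi\omega}{e^{2\pi\omega}-1}-\log(1-e^{-2\pi\omega}).
\end{equation}

We first adapt the coordinates to the optical metric \cite{dk}, as in the normal form of \cite{gl}. We look for $z=e^x=\rho e^\chi$ with $|\nabla x|=1/N$ and $z=\delta$ on the wall. In the variable $v=\rho^2$ this means
\begin{equation}
4\chi_v+4v\chi_v^2+|\nabla_y\chi|^2_\gamma=\frac{\rho^2/N^2-1}{v},\qquad \chi=-\varphi\quad\mbox{on}\quad v=\eta e^{2\varphi}. \label{eik}
\end{equation}
The surface $v=0$ is noncharacteristic. Hence there is a solution smooth in $(v,y,\eta)$ for small $v$ and $\eta$, and its Taylor coefficients are local in the metric and $\varphi$. To first order $\chi=K(v-\eta)/12-\varphi$. We transport $y$ from $\Sigma$ along the smooth vector field $\nabla x=2(1+2v\chi_v)\partial_v+\nabla_y\chi$. With $w=z^2$ the metric becomes
\begin{equation}
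ds^2=w\,a\,(-dt^2+dx^2)+\tilde\gamma,\qquad a=1-\frac{Kw}{2}+\frac{K\eta}{6}+2\varphi+\dots, \label{opt}
\end{equation}
where $a$ and $\tilde\gamma$ are smooth in $(w,y,\eta)$. Also $\tilde\gamma=\gamma_0$ at $w=0$, and $\tilde\gamma=\gamma_0+w\gamma_1+O(w^2)$ at $\eta=0$. Let $\Omega^2$ be the ratio of the area elements of $\tilde\gamma$ and $\gamma_0$. Multiplying the field by $\Omega$, the Klein--Gordon equation gives
\begin{equation}
H=-\partial_x^2+w\,Q(w),\qquad Q=\Omega\,(-\tilde\nabla\!\cdot a\tilde\nabla+m^2a)\,\Omega^{-1}+4\Omega^{-1}\partial_w(w\partial_w\Omega). \label{H}
\end{equation}
Here $Q$ is a self-adjoint elliptic operator on $(\Sigma,\gamma_0)$, smooth in $w$ and $\eta$.

Since $\sigma$ is decreasing, $S$ increases with the domain. We may therefore replace the outer wall by a level set $z=Z$, provided the divergences turn out not to depend on $Z$. We treat $\delta$ and $\eta$ as independent until the end, and all estimates are uniform in $\eta$.

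Next we write the entropy as a sum over closed paths. Expand $-\log(1-e^{-\beta\omega})$ in powers of $e^{-\beta\omega}$, use $e^{-b\omega}=\int_0^\infty b\,(4\pi T^3)^{-1/2}e^{-b^2/4T-T\omega^2}dT$, and apply $1-\beta\partial_\beta$ at $\beta=2\pi$. This gives
\begin{equation}
\sigma(E)=\int_0^\infty\frac{dT}{T}\,\mu(T)e^{-TE},\qquad \mu(T)=\frac{2\pi^{5/2}}{T^{3/2}}\sum_{k\geq1}k^2e^{-\pi^2k^2/T}. \label{mu}
\end{equation}
The function $\mu$ is positive and vanishes to all orders at $T=0$. By Poisson summation it tends to $1/2$ exponentially fast as $T\to\infty$.

The Feynman--Kac formula in the variable $x$ reads
\begin{equation}
\Tr e^{-TH}=\frac{1}{\sqrt{4\pi T}}\int dx\;\E\,[\,1_{\delta<z_s<Z}\,\T\,],\qquad \T=\Tr_\Sigma\mathsf{T}\exp\Big(-\int_0^Tw_sQ(w_s)\,ds\Big).
\end{equation}
Here $\mathsf T$ denotes ordering in $s$, and $\log z_s$ is a Brownian bridge from $x$ to $x$ with generator $\partial_x^2$. Following an idea familiar from Brownian loop measures \cite{lw}, we label each path by its lowest point, $z_s=\epsilon e^{\zeta_s}$ with $\min\zeta=0$. The trace is invariant under cyclic shifts of $s$, and a bridge shifted to start at its minimum is a Brownian excursion \cite{ver}. Therefore
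\begin{equation}
S=\int_\delta^Z\frac{d\epsilon}{\epsilon}\,\big\langle 1_{M<\ell}\,\T\big\rangle,\qquad M=\max\zeta,\qquad \ell=\log(Z/\epsilon), \label{loop}
\end{equation}
where $\langle\,\cdot\,\rangle=\mathbf n[\mu(T)\,\cdot\,]$. The measure $\mathbf n$ is $(4\pi T^3)^{-1/2}dT$ times the law of the excursion of duration $T$, which is It\^o's excursion measure. Formula (\ref{loop}) is exact. We shall use the functionals
\begin{equation}
Y_k=\int_0^Te^{2k\zeta_s}ds,\qquad B=e^{-2M}Y_1 .
\end{equation}

We need two theorems of Williams (\cite{ry}, Ch.~XII \S4 and Ch.~VII \S4). First, in our normalization $\mathbf n(M\in dh)=dh/h^2$. Given $M=h$, the two halves of $\zeta$, read from the endpoints, are independent copies of the process $\R$ with generator $\partial_r^2+(2/r)\partial_r$, run from $0$ until it hits $h$. Second, the same description holds for the two halves of $h-\zeta$, read from the maximum. We write $\E_h$ for the expectation given $M=h$. The Feynman--Kac formula for $\R$ gives
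\begin{equation}
\E_h\exp\Big(-\int_0^TV(\zeta_s)ds\Big)=\frac{h^2}{U(h)^2},\qquad U''=VU,\quad U(0)=0,\quad U'(0)=1, \label{lap}
\end{equation}
when $U>0$ on $(0,h]$. Taking $V$ constant shows that the law of $T/h^2$ is independent of $h$ and has all positive and negative moments.

The process $\R$ is the radial part of three dimensional Brownian motion. When it starts at $r$, the Coulomb Green function gives
\begin{equation}
\E\int_0^\infty e^{-2\R_s}ds=\int_0^\infty\frac{r'^2e^{-2r'}}{\max(r,r')}\,dr'\leq\frac14\min(1,1/r). \label{green}
\end{equation}
By the Markov property the $n$th moment of this integral is at most $n!\,4^{-n}$, so $\E_he^{2B}\leq4$. For $h\geq1$, $B$ exceeds $e^{-2}$ times the time at which $\R$ hits $1$, so its negative moments are bounded. For $h\leq1$ we have $e^{-2}T\leq B\leq T$, and $\mu(T)=O(T^k)$ for every $k$. The Cauchy--Schwarz inequality now gives, for every real $r$,
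\begin{equation}
\E_h\big[\mu(T)B^re^B\big]\leq C_r\min(1,h^2). \label{mom}
\end{equation}

We turn to the trace $\T$. Put $W=\max w_s=\epsilon^2e^{2M}$ and $\tau=\int w_sds=WB$, and suppose first that $\tau\leq1$. In the time $\bar s=\int_0^sw$, the ordered exponential is the propagator of $\partial_{\bar s}\psi=-Q\psi$ over $[0,\tau]$. In each Sobolev norm on $\Sigma$, G\aa rding's inequality gives
\begin{equation}
\partial_{\bar s}\|\psi\|_k^2\leq-C^{-1}\|\psi\|^2_{k+1}+C\|\psi\|_k^2 .
\end{equation}
Hence a propagator over a time $\bar s\leq1$ gains $r$ derivatives with norm $O(\bar s^{-r/2})$, uniformly in the path.

Consider a product $\Pi$ of a fixed number of such propagators, of total duration $\tau$, interlaced with differential operators of total order $r$. One of the propagators lasts at least a fixed fraction of $\tau$. Using it to gain derivatives, we find $\|(1+\tau\Delta)^d\Pi\|=O(\tau^{-r/2})$, where $\Delta\geq0$ is the Laplacian of $\Sigma$. Since $\Tr(1+\tau\Delta)^{-d}=O(\tau^{-p})$,
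\begin{equation}
\|\Pi\|_1=O(\tau^{-p-r/2}). \label{count}
\end{equation}

Now iterate Duhamel's formula around $Q_0=Q(0)$, and expand $Q-Q_0=wQ_1+w^2Q_2+\dots$. By (\ref{count}), a term or remainder of degree $n$ in $w$ is $O(\tau^{-p}W^n)$. In each term we move the differential operators to the left, as in \cite{cm}, by iterating
\begin{equation}
e^{-\bar sQ_0}Q'=Q'e^{-\bar sQ_0}-\int_0^{\bar s}e^{-(\bar s-s')Q_0}\,[Q_0,Q']\,e^{-s'Q_0}ds' .
\end{equation}
A commutator raises the order by one and brings a factor $\tau$, so it gains $\tau^{1/2}$ in (\ref{count}). We are left with traces $\Tr Q'e^{-\tau Q_0}$. For a differential operator $Q'$, such a trace has an asymptotic expansion in powers $\tau^{i-p}$ with integer $i$, whose coefficients are integrals of local expressions in $Q'$ and $Q_0$ \cite{gil}.

Let $J$ be the least integer greater than $p$. Collecting powers of $\epsilon$, we obtain
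\begin{equation}
\begin{split}
&\T=\sum_{j=0}^{J-1}\epsilon^{2j-d}k_j+O\big(W^{J-p}B^{-p}(1+B)^Je^{C\tau}\big),\\
&|\epsilon^{2j-d}k_j|\leq CW^{j-p}B^{-p}(1+B)^j .
\end{split} \label{exp}
\end{equation}
This also holds for $\tau\geq1$, where $\T=O(e^{C\tau})$ because $Q\geq-C$. Each $k_j$ is a finite sum of products of three factors: a local integral over $\Sigma$, smooth in $\eta$; a power of $Y_1$; and an iterated integral over $s_1<\dots<s_n$ of positive integer powers of the $e^{2\zeta_{s_i}}$.

The first order Duhamel term is $-\epsilon^4Y_2\Tr Q_1e^{-\tau Q_0}$. At $\eta=0$ we have $Q_0=\Delta+m^2-P$, and the principal symbol of $Q_1$ has trace $P-pK$. Thus
\begin{align}
k_0&=(4\pi Y_1)^{-p}\int_\Sigma a^{-p}\big|_{w=0}, \label{k0}\\
k_1\big|_{\eta=0}&=(4\pi Y_1)^{-p}\int_\Sigma\Big[Y_1\Big(\frac{R_\Sigma}{6}-m^2+P\Big)+\frac{Y_2}{2Y_1}(pK-P)\Big]. \label{k1}
\end{align}

We insert (\ref{exp}) in (\ref{loop}), choosing $Z$ so small that $C\tau\leq B$. The range $\ell\leq1$ gives the entropy of a fixed shell, which is bounded. For $\ell\geq1$ we use $W=Z^2e^{2(M-\ell)}$ and (\ref{mom}). The remainder, and the error made by dropping the condition $M<\ell$ from a term with $j<p$, are bounded by multiples of
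\begin{equation}
\int_0^\ell\min(1,h^{-2})\,e^{-(2J-d)(\ell-h)}dh\qquad\mbox{and}\qquad\int_\ell^\infty h^{-2}e^{-(d-2j)(h-\ell)}dh .
\end{equation}
Both are $O(\ell^{-2})$. Since $|d\epsilon/\epsilon|=d\ell$, they contribute $O(1)$ to $S$.

In even dimensions there remains the term $j=p$. It is homogeneous of degree zero in $e^{2\zeta}$, so it is a functional of $e^{-2\R}$ along the two paths leaving the maximum. Let $\E_\infty$ and $B_\infty$ refer to these paths when they are never stopped. Stopping them at $h$ changes an $n$-fold iterated integral by at most $nB_\infty^{n-1}(B_\infty-B)$. By (\ref{green}), $B_\infty-B$ has mean at most $1/2h$. All moments of $B_\infty$ and $1/B$ are bounded for $h\geq1$, and $\mu-1/2=O(1/T)$. The Cauchy--Schwarz inequality therefore gives
\begin{equation}
\E_h[\mu k_p]=\Lambda+O(h^{-1/2}),\qquad \Lambda=\tfrac12\,\E_\infty k_p .
\end{equation}
It follows that $\langle1_{M<\ell}\,k_p\rangle=\langle k_p\rangle-\Lambda/\ell+O(\ell^{-3/2})$. Integrating over $\ell$, we arrive at
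\begin{equation}
S=\sum_{0\leq j<p}\frac{\langle k_j\rangle}{(d-2j)\,\delta^{d-2j}}+\langle k_p\rangle\log\frac1\delta-\Lambda\log\log\frac1\delta+O(1), \label{pre}
\end{equation}
where the two logarithmic terms occur only for even $D$. No coefficient depends on $Z$, as required. Setting $\eta=\delta^2$ and expanding in $\eta$, we get
\begin{equation}
S=\sum_{0\leq j<p}\frac{1}{\delta^{d-2j}}\int_\Sigma s_j+\langle k_p\rangle\log\frac1\delta-\Lambda\log\log\frac1\delta+O(1). \label{main}
\end{equation}
The $s_j$ are local in the metric and $\varphi$. The logarithmic coefficients are now evaluated at $\eta=0$, so they do not depend on $\varphi$.

For a spherically symmetric black hole with $\varphi=0$, the outer wall may be placed at any finite distance. In this case $z$ is defined on the whole exterior, and raising $Z$ from a small value $Z_0$ adds the paths with $Z_0^2\leq W<Z^2$. Those with $\epsilon>Z_0/e$ lie in a fixed shell. For the others $M\geq1$, and separation of variables gives $\T\leq C(\tau^{-p}+e^{-\int Vds})$ with $V=\Omega^{-1}\partial_x^2\Omega$. The solution in (\ref{lap}) is
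\begin{equation}
U(h)=\Omega(x_0)\,\Omega(x_0+h)\int_{x_0}^{x_0+h}\Omega^{-2}dx\geq h/C,\qquad x_0=\log\epsilon .
\end{equation}
So $\E_h[\mu\T]$ is bounded. As $h$ ranges over an interval of fixed length ending at $\ell$, the integrand of (\ref{loop}) changes by $O(\ell^{-2})$, and (\ref{main}) is unaffected.

Let us now evaluate the constants that appear in the first terms. For $q\geq0$ they are
\begin{equation}
c_q=\langle Y_1^{-q}\rangle,\qquad \tilde c_q=\mathbf n[\mu'(T)Y_1^{-q}],\qquad b_q=\langle Y_2Y_1^{-q-2}\rangle .
\end{equation}
They are finite and continuous in $q$ by (\ref{mom}), which also holds with $|\mu'|$ in place of $\mu$. Consider the Rindler operator $-\partial_x^2+w$ on $w>u$, with a Dirichlet condition. Call its eigenvalues $E_n(u)$, and let $(\,\cdot\,)_n$ be the expectation value in the $n$th state. We have $|\sigma'(E)|=\int\mu\,e^{-TE}dT$, so the argument that led to (\ref{loop}) gives
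\begin{equation}
2\sum_n|\sigma'(E_n)|(w)_n=\langle e^{-uY_1}\rangle,\qquad 2\sum_n|\sigma'(E_n)|(w^2)_n=\int_u^\infty u'\langle Y_2e^{-u'Y_1}\rangle\,du' . \label{rin}
\end{equation}
An extra factor $E_n$ on the left replaces $\mu$ by $\mu'$ on the right.

An eigenfunction $\psi$ and any function $F(x)$ obey
\begin{equation}
\Big[F\big(\psi'^2-(w-E)\psi^2\big)-F'\psi\psi'+\tfrac12F''\psi^2\Big]'=-\Big[2wF+2(w-E)F'-\tfrac12F'''\Big]\psi^2 .
\end{equation}
Integrating with $F=w-u$, for which the boundary terms vanish, we get $3(w^2)_n=(u+2+2E_n)(w)_n$. We insert this in (\ref{rin}) and integrate against $u^{q-1}du$, with the result
\begin{equation}
(q+1)\,b_q=\frac q3\,c_{q+1}+\frac23\,(c_q+\tilde c_q). \label{rec}
\end{equation}
At $q=0$, termwise integration of (\ref{mu}) and then (\ref{rec}) give
\begin{equation}
c_0=\frac16,\qquad \tilde c_0=\frac1{30},\qquad b_0=\frac2{15}. \label{zero}
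\end{equation}

The Hellmann--Feynman theorem, applied after shifting the wall to $x=0$, gives
\begin{equation}
0<u\,E_n'(u)=(w)_n<E_n(u). \label{hf}
\end{equation}
Each $E_n$ increases from $0$ to $\infty$. Write the inverse function as $u=\xi_n(\omega)^2$, so that the $\xi_n(\omega)$ are the positive zeros of the Macdonald function $\mathrm K_{i\omega}$. For $q>0$, the Mellin transform of the first equation in (\ref{rin}) is
\begin{equation}
\begin{pmatrix}c_q\\ \tilde c_q\end{pmatrix}=\frac{2\pi^2}{\Gamma(q)}\int_0^\infty\frac{\omega\,d\omega}{\sinh^2\pi\omega}\begin{pmatrix}1\\ \omega^2\end{pmatrix}\sum_n\xi_n(\omega)^{2q}. \label{cq}
\end{equation}
By (\ref{k0}), the coefficient of the area law is $s_0=(4\pi)^{-p}c_p/d$. Replacing $Y_1$ by $T$ in $c_p$ gives the WKB values, $s_0=1/360\pi$ for $D=4$ and $s_0=5\zeta(5)/64\pi^6$ for $D=5$. Since $Y_1>T$, the exact values are strictly smaller.

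One more constant is needed for $\Lambda$. Let $B_2=\int e^{-4\R}ds$ along the two unstopped paths. In (\ref{lap}) take $V(h)=\lambda e^{-2h}+\lambda'e^{-4h}$, and let $\tilde U$ be the solution that tends to $1$ at infinity. The Wronskian gives $U'(\infty)=\tilde U(0)$, so $\E_\infty e^{-\lambda B_\infty-\lambda'B_2}=\tilde U(0)^{-2}$. In the variable $r=\sqrt\lambda\,e^{-h}$, substitution confirms that
\begin{equation}
\tilde U=I_0(r)+\frac{\lambda'}{6\lambda^2}\big[(r^3+2r)I_1(r)-r^2I_0(r)\big]+O(\lambda'^2).
\end{equation}
Differentiating at $\lambda'=0$ and integrating against $\lambda\,d\lambda$, we find
\begin{equation}
\E_\infty\frac{Y_2}{Y_1^2}=\E_\infty\frac{B_2}{B_\infty^2}=\frac23\int_0^\infty\frac{(r^2+2)I_1-rI_0}{I_0^3}\,dr=\Big[-\frac{r^2+2}{3I_0^2}\Big]_0^\infty=\frac23 . \label{tt}
\end{equation}

We can now go through the dimensions, taking $\varphi=0$ until further notice. The Lagrangian $R/16\pi G_N+g_1R^2+g_2R_{\mu\nu}R^{\mu\nu}+g_3R_{\mu\nu\rho\sigma}R^{\mu\nu\rho\sigma}$ has the Wald entropy \cite{wald,fs}
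\begin{equation}
S_W=\frac{A}{4G_N}+8\pi\int_\Sigma\big[g_1R+g_2(K+P)+2g_3K\big]. \label{SW}
\end{equation}
For $D=4$, equations (\ref{k1}), (\ref{main}), (\ref{zero}) and (\ref{tt}) give
\begin{equation}
\begin{split}
S={}&\frac{c_1A}{8\pi\delta^2}+\frac1{4\pi}\int_\Sigma\Big(\frac{R}{36}-\frac{m^2}6+\frac{K-P}{90}\Big)\log\frac1\delta\\
&-\frac1{8\pi}\int_\Sigma\Big(\frac R6-m^2\Big)\log\log\frac1\delta+O(1).
\end{split} \label{four}
\end{equation}
Every term has the form (\ref{SW}), so the divergences can be absorbed. As a check, the single logarithm agrees with the one known from the conical method \cite{sol}.

The black holes considered in \cite{ac} are, for $d=2$ with four charges and $d=3$ with three,
\begin{equation}
\begin{split}
ds^2&=-f^{-(d-1)/d}\Big(1-\frac{r_0^{d-1}}{r^{d-1}}\Big)dt^2+f^{1/d}\Big[\Big(1-\frac{r_0^{d-1}}{r^{d-1}}\Big)^{-1}dr^2+r^2d\Omega_d^2\Big],\\
f&=\prod_i\Big(1+\frac{r_0^{d-1}\sinh^2\alpha_i}{r^{d-1}}\Big).
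\end{split}
\end{equation}
Let $\varrho=rf^{1/2d}$ be the areal radius, $r_h$ its horizon value, and $X=\sum_i\cosh^{-2}\alpha_i$. We use $K=-N^{-1}\partial_\rho^2N$ and $P=-d\,\varrho^{-1}\partial_\rho^2\varrho$ at $\rho=0$. With four charges, $r_h^2K=X/2-1$, $r_h^2P=-X/4$ and $R=0$ on $\Sigma$. Hence
\begin{equation}
S=\frac{c_1A}{8\pi\delta^2}+\Big(\frac{3X-4}{360}-\frac{m^2A}{24\pi}\Big)\log\frac1\delta+\frac{m^2A}{8\pi}\log\log\frac1\delta+O(1).
\end{equation}

For $D=5$ only $j=0,1$ contribute. The coefficient of $1/\delta$ comes from (\ref{k1}) and from the term $K\eta/6$ of (\ref{opt}) inserted in (\ref{k0}):
\begin{equation}
(4\pi)^{3/2}s_1=c_{1/2}\Big(\frac{R_\Sigma}6-m^2+P\Big)+\frac{b_{1/2}}{4}(3K-2P)-\frac{c_{3/2}}{12}K .
\end{equation}
We eliminate $b_{1/2}$ with (\ref{rec}) and set $c'=(2c_{1/2}-4\tilde c_{1/2}-c_{3/2})/18$. Then
\begin{equation}
S=\frac1{(4\pi)^{3/2}}\bigg\{\frac{c_{3/2}A}{3\delta^3}+\frac1\delta\int_\Sigma\Big[c_{1/2}\Big(\frac R6-m^2\Big)+\frac{\tilde c_{1/2}}3K+c'P\Big]\bigg\}+O(1). \label{five}
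\end{equation}
Up to a bounded term, $S+S_W$ is therefore (\ref{SW}) with the renormalized couplings
\begin{equation}
\begin{split}
\frac1{4G_R}&=\frac1{4G_N}+\frac1{(4\pi)^{3/2}}\Big(\frac{c_{3/2}}{3\delta^3}-\frac{c_{1/2}m^2}\delta\Big),\\
(g_1,g_2,g_3)_R&=(g_1,g_2,g_3)+\frac1{2(4\pi)^{5/2}\delta}\Big(\frac{c_{1/2}}6,\;c',\;\frac{\tilde c_{1/2}}6-\frac{c'}2\Big).
\end{split}
\end{equation}
So the divergences can be absorbed in five dimensions as well.

With three charges, $r_h^2K=7X/3-4$, $r_h^2P=-X$ and $r_h^2R=2X/3-2$. We obtain
\begin{equation}
S=\frac A{(4\pi)^{3/2}}\bigg\{\frac{c_{3/2}}{3\delta^3}+\frac{(18\tilde c_{1/2}+c_{3/2})X-6c_{1/2}-24\tilde c_{1/2}}{18\,r_h^2\,\delta}-\frac{c_{1/2}m^2}{\delta}\bigg\}+O(1).
\end{equation}
There is no $A^{2/3}/\delta^2$ term, and no logarithm. The origin of the former in \cite{ac} can be located. After a shift of $l$, the angular integral used there is proportional to $\int_1^{l_*}l^2\sqrt{l_*^2-l^2}\,dl=\pi l_*^4/16+O(l_*)$. It was written as three terms, and $A^{2/3}$ comes from the $l_*^3$ part of the last two. That part is cancelled by the arcsine in the first term, which was dropped. The WKB count of \cite{kksy} has no such term either.

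In higher dimensions we need a test that every Wald entropy must pass. Take the product of a two dimensional horizon of constant curvature $K_0>0$, that is $N=\sin(\sqrt{K_0}\rho)/\sqrt{K_0}$, with $\Sigma=S^2\times\Sigma'$. The sphere has curvature $K_1$, and $\Sigma'$ is a fixed flat torus or a fixed product of two-spheres. The curvature is covariantly constant, so all derivative terms drop out of Wald's formula \cite{wald}. The first factor has Riemann tensor $-K_0\varepsilon_{\mu\nu}\varepsilon_{\rho\sigma}$, with $\varepsilon$ the binormal. Hence
\begin{equation}
\frac{S_W}A=-2\pi\frac{\partial\mathcal L}{\partial R_{\mu\nu\rho\sigma}}\varepsilon_{\mu\nu}\varepsilon_{\rho\sigma}=2\pi\frac{\partial\mathcal L}{\partial K_0}.
\end{equation}
A complete contraction involves only traces of the projectors onto the factors, which do not depend on the signature. So $\mathcal L$ is a symmetric polynomial in $K_0$ and $K_1$, and
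\begin{equation}
\mathcal D\,\frac{S_W}A=0,\qquad \mathcal D=\Big(\frac{\partial^2}{\partial K_0\partial K_1}-\frac{\partial^2}{\partial K_1^2}\Big)\Big|_{K_0=K_1=0}. \label{test}
\end{equation}

If the divergences can be absorbed, each coefficient in (\ref{main}), divided by $A$, must pass this test separately. Indeed, let $\mathcal V$ be the finite dimensional space of functions of $(K_0,K_1)$ spanned by the Wald entropy densities of the $\mathcal O_i$. Any finite combination of point evaluations that annihilates $\mathcal V$ gives a bounded function of $\delta$ when applied to $S/A$. It therefore annihilates each divergent coefficient. Hence these coefficients belong to $\mathcal V$. This argument needs no uniformity of the $O(1)$ term.

On the products we use (\ref{pre}) with the $\eta=0$ coordinate $z=(2/\sqrt{K_0})\tan(\sqrt{K_0}\rho/2)$, in which the wall lies at $z=\delta+K_0\delta^3/12+\dots$. We have $\Omega=1$ and $a=(1+K_0w/4)^{-2}$. Thus $\T$ is the ordinary heat trace
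\begin{equation}
\Tr e^{-\tau'(\Delta+m^2)}\sim\frac A{(4\pi\tau')^p}\sum_j\theta_j\tau'^j,\qquad \tau'=\int w_sa\,ds=\epsilon^2Y_1-\frac{K_0}2\epsilon^4Y_2+\dots
\end{equation}
If $\theta_j'$ are the corresponding coefficients for $\Sigma'$, mass included, the heat expansion of the two-sphere gives
\begin{equation}
\theta_j=\theta'_j+\frac{K_1}3\theta'_{j-1}+\frac{K_1^2}{15}\theta'_{j-2}+O(K_1^3). \label{theta}
\end{equation}
Each $k_j/A$ is a polynomial in $K_0$ and $K_1$. Omitting multiples of $K_0^2$, which $\mathcal D$ annihilates,
\begin{equation}
(4\pi)^p\,\frac{k_j}A=\theta_jY_1^{j-p}+\frac{K_0}2(p-j+1)\,\theta_{j-1}Y_2Y_1^{j-p-2}. \label{kj}
\end{equation}

Suppose first that $D\geq7$, and put $q=p-2\geq1/2$. The coefficient $s_2$ of $\delta^{6-D}$ receives contributions from $k_2$ and, through the position of the wall, from $k_1$. With the same omission, and using (\ref{rec}),
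\begin{equation}
(4\pi)^ps_2=\frac{c_q\theta_2}{2q}+K_0\theta_1\Big[\frac{(q+1)b_q}{4q}-\frac{c_{q+1}}{12}\Big]=\frac1{2q}\Big[c_q\theta_2+\frac{c_q+\tilde c_q}3K_0\theta_1\Big].
\end{equation}
By (\ref{theta}), $\mathcal D\theta_2=-2/15$ and $\mathcal D(K_0\theta_1)=1/3$. Therefore
\begin{equation}
\mathcal Ds_2=\frac{\tilde c_q-c_q/5}{18\,q\,(4\pi)^p}. \label{obs}
\end{equation}
To find the sign we use (\ref{cq}):
\begin{equation}
\tilde c_q-\frac{c_q}5=\frac{2\pi^2}{\Gamma(q)}\int_0^\infty\frac{\omega^2(\omega^2-1/5)}{\sinh^2\pi\omega}\,\Psi(\omega)\,d\omega,\qquad\Psi=\omega^{2q-1}\sum_n\Big(\frac{\xi_n(\omega)}\omega\Big)^{2q}.
\end{equation}
By (\ref{hf}), $u/E_n(u)$ is strictly increasing, and hence so is $\xi_n(\omega)/\omega$. Since $q\geq1/2$, the function $\Psi$ is strictly increasing. Moreover
\begin{equation}
\int_0^\infty\frac{\omega^2d\omega}{\sinh^2\pi\omega}=\frac1{6\pi},\qquad\int_0^\infty\frac{\omega^4d\omega}{\sinh^2\pi\omega}=\frac1{30\pi},
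\end{equation}
so we may subtract the constant $\Psi(1/\sqrt5)$ from $\Psi$ without changing the integral. The integrand is then positive except at one point. We conclude that $\mathcal Ds_2>0$, and the divergence $\delta^{6-D}$ cannot be absorbed for any $D\geq7$.

At $q=0$, that is for $D=6$, the combination $\tilde c_0-c_0/5$ vanishes by (\ref{zero}), and the single logarithm passes the test. The double logarithm does not. For any even $D\geq6$, equations (\ref{kj}) and (\ref{tt}) give
\begin{equation}
\frac\Lambda A=\frac{\theta_p+K_0\theta_{p-1}/3}{2(4\pi)^p}+O(K_0^2),\qquad \mathcal D\,\frac\Lambda A=-\frac{\theta'_{p-2}}{90\,(4\pi)^p}. \label{obs2}
\end{equation}
For $D=6$ we have $\theta_0'=1$. For larger even $D$ take $\Sigma'$ to be a product of $p-1$ two-spheres. Then $\theta'_{p-2}$ is a polynomial in their curvatures, in which a product of $p-2$ distinct curvatures has coefficient $3^{2-p}$. It is therefore nonzero for generic radii. This completes the proof that 't Hooft's wall gives divergences which cannot be absorbed whenever $D\geq6$.

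Finally we allow the displaced walls (\ref{wall}). Since $\Lambda$ does not depend on $\varphi$, the obstruction (\ref{obs2}) persists in every even $D\geq6$, however $\varphi$ is chosen on each background. The power divergences behave differently. Adding $\eta^j\varphi_j(y)$ to $\varphi$, with $j\geq1$, changes $Q$ by $O(\eta^j)$. By (\ref{eik}) it changes $a|_{w=0}$ by $2\eta^j\varphi_j+O(\eta^{j+1})$. Equations (\ref{k0}) and (\ref{pre}) show that $s_0,\dots,s_{j-1}$ are unchanged, while $s_j$ becomes $s_j-d\,s_0\varphi_j$. As $s_0>0$, we may choose successively $\varphi_j=s_j/(d\,s_0)$ for $1\leq j<p$. This is a local geometric prescription for the wall. In every odd dimension it gives
\begin{equation}
S=\frac{c_p}{d\,(4\pi)^p}\,\frac A{\delta^d}+O(1),
\end{equation}
which is absorbed by $G_N$ alone.

In summary, (\ref{main}) contains all divergences of the exact brick wall entropy on a static nondegenerate horizon. For a wall at fixed proper distance they can be absorbed in gravitational couplings precisely when $D=4$ or $5$. When displaced walls are admitted, they can be absorbed precisely when $D=4$ or $D$ is odd. The difficulty raised in \cite{ac} thus does not occur in five dimensions, but one of the same kind does occur from six dimensions on. The negative statements concern bulk couplings that must work on all backgrounds. They do not exclude counterterms located on the wall, and they do not conflict with \cite{fs,cl,dlm}, where the cutoff is covariant. Extremal horizons are not covered. A double logarithm already appears in the two dimensional brick wall entropy of \cite{ffz}. For the separate problem of matching the brick wall divergences to those of the effective action, see \cite{be}.

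\end{document}
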